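\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{sa}{Standing assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pos}{pos}

\title[Landing with unbounded singular orbits]{A landing theorem for dynamic rays of entire functions with unbounded singular orbits}
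\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10 (primary), 30D05, 30F45, 37F20 (secondary)}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function of finite order whose singular values form a bounded set and do not escape. Mihaljevi\'c-Brandt asked whether every repelling or parabolic periodic point of $f$ is the landing point of a periodic ray. This is known when the postsingular set is bounded.

We give a positive answer for a class of functions that contains the entire exponential and cosine families. Finitely many singular values may have unbounded orbits, provided that at most one of these is an asymptotic value. This bound is sharp: we find a map $a'\erf(-iz)+b'$, with two asymptotic values, for which the answer is negative. We also prove that, for any entire function with finitely many singular values, every periodic ray that meets no singular orbit lands.
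\end{abstract}

\maketitle

\section{Introduction}

A theorem of Douady says that periodic external rays land at all repelling and parabolic periodic points of a polynomial with connected Julia set \cite[Theorem 18.11]{milnor}. For a transcendental entire function $f$, the analogues of external rays are curves in the \emph{escaping set} $I(f)=\{z: f^n(z)\to\infty\}$. They exist in abundance when $f$ has finite order and the set $S(f)$ of singular values is bounded \cite{rrrs}.

\begin{Definition}[Periodic rays]
A \emph{periodic ray} of $f$ is an injective curve $\gamma:\R\to\C$ such that $\gamma(t)\to\infty$ as $t\to+\infty$ and $f^q(\gamma(t))=\gamma(t+1)$ for some $q\ge1$ and all $t$. It \emph{lands} at $z_0$ if $\gamma(t)\to z_0$ as $t\to-\infty$.
\end{Definition}

Mihaljevi\'c-Brandt \cite{mb} extended Douady's theorem to geometrically finite functions of finite order, building on work of Schleicher and Zimmer \cite{sz} on exponential maps. She also raised the following question.
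\begin{quote}
\emph{Let $f$ have finite order, with $S(f)$ bounded and $S(f)\cap I(f)=\emptyset$. Does a periodic ray land at each repelling or parabolic periodic point of $f$?}
\end{quote}
The answer is positive when the postsingular set is bounded. This was proved by Benini and Lyubich \cite{bl} for exponential maps and by Benini and Rempe \cite{br} in general.

A transcendental function can have singular orbits that are unbounded without escaping, and here much less is known. For exponential maps, Rempe \cite{r06} used parameter space to show that periodic rays land and that at most one periodic orbit is not reached by them. He conjectured that such an orbit is never repelling. Benini and Fagella \cite{bf20} bounded the number of exceptional orbits for more general functions, assuming that periodic rays land. Apart from the exponential case, landing was known for rays that avoid the postsingular set \cite{r08} (see also \cite{deniz}). For cosine maps with an unbounded critical orbit, both halves of the problem are listed as open in \cite[Section 13]{br}.

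To state our results, let $S_u(f)$ be the set of singular values whose orbits are unbounded.

\begin{Definition}
A transcendental entire function $f$ is \emph{essentially finite} if $S_u(f)$ is finite and the union of the orbits of the other singular values is bounded. A point $s\in S_u(f)$ is \emph{wild} if it is an asymptotic value, or if the local degrees of $f$ at the preimages of $s$ are unbounded.

We say that $f$ has \emph{thin sheets} if there are $C>0$ and $\kappa\in(0,1]$ such that every disk $D(z,r)$ on which $f$ is injective satisfies $r\le C(1+|z|)^{1-\kappa}$.
\end{Definition}

Functions with finitely many singular values are essentially finite, and so are functions with bounded postsingular set. Our main result is the following.

\begin{Theorem}\label{main}
Let $f$ be essentially finite and of finite order, and suppose that no singular value escapes.
\begin{itemize}
\item[(a)] Every parabolic periodic point of $f$ is the landing point of a periodic ray.
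\item[(b)] If $f$ has thin sheets and at most one wild singular value, then the same is true of every repelling periodic point.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor}
The question has a positive answer for the functions $P(z)e^{Q(z)}+c$, where $P\neq0$ and $Q$ are polynomials and $Q$ is nonconstant, and for all nonconstant Laurent polynomials in $e^z$. In particular, this holds for all maps $\lambda e^z$ and $ae^z+be^{-z}$, and Rempe's conjecture is true.
\end{Corollary}

In general the answer is negative, and the bound on the number of wild singular values cannot be improved.

\begin{Theorem}\label{counter}
There are $a\neq b$ such that
\[ f(z)=\frac{a+b}{2}+\frac{a-b}{2}\,\erf(-iz) \]
has no escaping singular value, but has a repelling fixed point at which no periodic ray lands. This function has order two and thin sheets, and $S(f)=\{a,b\}$.
\end{Theorem}

Part (a) of Theorem \ref{main} comes from the next result, which needs no assumption on the order.

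\begin{Theorem}\label{land}
Let $f$ be essentially finite. Every periodic ray that meets no singular orbit lands at a repelling or parabolic periodic point.
\end{Theorem}

\begin{Remark}
We do not know whether thin sheets are needed in Theorem \ref{main}(b). By \cite{br} they are not needed when $S_u(f)=\emptyset$, and we do not reprove this. We also leave open whether Theorem \ref{land} holds for all functions with bounded singular set.
\end{Remark}

\subsection*{Idea of the proof}
As in \cite{sz,mb,bl}, we connect a point near the repelling cycle to infinity and pull this curve back along the cycle. The postsingular set may now be the whole plane, so no hyperbolic metric is contracted. Instead we choose a large radius $\rho$ at which the wild singular orbit turns back, and cover our curves by preimages of domains lying outside this radius. These preimages stay so far inside the radius $\rho$ that they cannot follow the wild orbit, and hence they have bounded degree. Pullbacks of bounded degree were used in rational dynamics by Ma\~n\'e \cite{mane}. An area count then shows that the curves reach the cycle after a bounded number of steps. The final compactness argument is the classical one; compare \cite[\S18]{milnor} and \cite{bl,br}.

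Theorem \ref{land} is topological. A single obstruction to pulling back a neighbourhood of the ray creates a nested sequence of domains, and these leave no room for infinitely many obstructions.

For Theorem \ref{counter} we start with two escaping singular values whose combinatorics is that of an irrational rotation. It is known from polynomial dynamics that this keeps periodic rays away from a fixed point \cite[Appendix C]{gm}, \cite{lp}. We then make the two singular orbits return in turn, each through the asymptotic tract of the other.

\section{Preliminaries}

We write $\J(f)$ for the Julia set and $\B$ for the class of transcendental entire functions with bounded singular set. The letters $C$ and $c$ denote positive constants whose values may change.

\subsection{Background on holomorphic dynamics}
Repelling periodic points are dense in $\J(f)$, and $I(f)\subset\J(f)$ for $f\in\B$ \cite{el}. A curve tending to $\infty$ has a maximal lift under $f$ starting at any preimage of its initial point, and this lift again tends to $\infty$. If the curve avoids $S(f)$, the lift is unique and covers the whole curve.

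\subsection{Background on hyperbolic geometry}
On a simply connected domain $V\subsetneq\C$, the hyperbolic density is comparable to $1/\dist(z,\partial V)$. We denote hyperbolic distance and diameter by $\dist_V$ and $\diam_V$. By Koebe's theorem, if $z\in E\subset V$ and $\diam_VE\le C_0$, then $\dist(z,\partial V)\ge c\diam E$, where $c$ depends only on $C_0$. The next two lemmas are standard.

\begin{Lemma}\label{degree}
Let $h:V\to D$ be a proper holomorphic map of degree at most $p$ between simply connected hyperbolic domains. The following hold with constants depending only on $p$.
\begin{itemize}
\item[(a)] If $E\subset V$ is connected, then $\diam_VE\le C(1+\diam_Dh(E))$.
\item[(b)] For $z\in V$ and $\delta=\dist(z,\partial V)$, the map $h$ is injective on a disk $D(z',c\delta)\subset V$ with $|z'-z|\le C\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
After uniformizing, $h$ is a Blaschke product. For (a), assume that $0\in h(E)$. Where $|h|\le r$, some factor of $h$ has modulus at most $r^{1/p}$. So $E$ is covered by $p$ hyperbolic disks of radius $\diam_Dh(E)+\log 2p$.

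For (b), let $z$ correspond to $0$. The rational function $h'$ has boundedly many zeros and poles. Hence $\{|w|<1/2\}$ contains a disk of definite size on which $\arg h'$ varies by less than $\pi/2$, and $h$ is injective there. Now apply Koebe's theorem.
\end{proof}

\begin{Lemma}\label{shrink}
Let $B$ be a disk that meets $\J(f)$, and let $C_0,\eps>0$. The following holds for all large $n$. If $V$ is simply connected, $f^n(V)\cap B=\emptyset$, and $E\subset V$ meets $\J(f)$ and has $\diam_VE\le C_0$, then $E$ has spherical diameter less than $\eps$.
\end{Lemma}

\begin{proof}
Otherwise take counterexamples $V_k,E_k$ with $n_k\to\infty$, and Riemann maps $\chi_k$ of $V_k$ with $\chi_k(0)\in E_k\cap\J(f)$. Each $V_k$ omits a point of each of two fixed cycles that meet $B$. So a subsequence of $\chi_k$ converges, and the limit is not constant. Then the maps $f^{n_k}$ omit $B$ on a fixed neighbourhood of a point of $\J(f)$. This is impossible, since the neighbourhood contains a repelling periodic point.
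\end{proof}

\subsection{Tracts and external addresses}
Let $f\in\B$, and let $S(f)\cup\{f(0)\}\subset D(0,R_0)$. For $R\ge R_0$, each component $T$ of $\{|f|>R\}$ is called a \emph{tract}. There is a conformal map $\varphi:\{\re\zeta>\log R\}\to T$ with $f\circ\varphi=\exp$, and by \cite[Lemma 1]{el}
\begin{equation}\label{el}
|\varphi'(\zeta)/\varphi(\zeta)|\le 4\pi/(\re\zeta-\log R_0).
\end{equation}
We fix $R$ so large that the right side is at most $1/2$ for $\re\zeta>\log R$. Then
\begin{equation}\label{double}
\text{along a curve in a tract, }\ |\text{increment of }\log f|\ \ge\ 2\,|\text{increment of }\log z|.
\end{equation}

Choose an arc from $\{|z|=R\}$ to $\infty$ in $\{|z|\geq R\}$ that avoids the tracts. Its preimages cut the tracts into \emph{fundamental domains}, of which only finitely many meet any compact set. Put $J_R=\{z:|f^n(z)|>R\text{ for all }n\ge0\}$. The \emph{address} of $z\in J_R$ is the sequence of fundamental domains visited by its orbit. It is constant on connected subsets of $J_R$. The shift on addresses is denoted by $\sigma$.

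A \emph{ray tail} is an injective curve $[0,\infty)\to\C$ along which every iterate of $f$ tends to $\infty$, and on which $f^n\to\infty$ uniformly.

\begin{Proposition}\label{rrrs}
Let $f\in\B$ have finite order. If $R$ is large enough, there is $K>1$ with the following properties.
\begin{itemize}
\item[(a)] All unbounded connected subsets of $J_R$ with a given address $\underline s$ lie on one injective curve $\gamma_{\underline s}:[0,\infty)\to\C$, along which every iterate of $f$ tends to $\infty$.
\item[(b)] If $z$ precedes $w$ on a ray tail in $J_R$, then $|z|\le|w|^K$, and the argument changes by at most $K\log|w|$ between $z$ and $w$.
\item[(c)] There is a ray tail in $J_R$ that $f$ maps injectively into itself.
\end{itemize}
\end{Proposition}

Parts (a) and (b) restate the bounded slope and linear head-start properties from \cite[Propositions 4.4 and 5.4, Theorem 5.6]{rrrs}. For (c), see the Structural Lemma in \cite{bf15}.

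\subsection{Essentially finite maps}\label{ess}
If $f$ is essentially finite, then $f\in\B$ and all iterates of $f$ are essentially finite. We let $P_b$ be the closure of the union of the bounded singular orbits. It is compact and forward invariant.

Suppose that a simply connected domain contains a single singular value, and that this value belongs to $S_u(f)$ and is not wild. Then each component of the preimage is simply connected and is mapped properly, with degree at most a constant $p_0=p_0(f)$.

\begin{Lemma}\label{thin}
Suppose that $f$ has thin sheets. Let $m\ge1$, and let $f^m:V\to D$ be as in Lemma \ref{degree}. Then, with $C=C(f,p)$,
\[ \bigl|(1+|z|)^\kappa-(1+|w|)^\kappa\bigr|\le C\dist_V(z,w)\qquad(z,w\in V). \]
\end{Lemma}

\begin{proof}
By Lemma \ref{degree}(b), $\delta=\dist(z,\partial V)$ satisfies $\delta\le C(1+|z|+\delta)^{1-\kappa}$, and so $\delta\le C(1+|z|)^{1-\kappa}$. Hence the hyperbolic density is at least $c(1+|z|)^{\kappa-1}$.
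\end{proof}

Periodic functions have thin sheets. So do functions with $f'=Pe^Q$, where $P\ne0$ and $Q$ are polynomials and $Q$ is nonconstant. Indeed, $|f''/f'|\ge c$ near $\infty$ for such a function, while injectivity on $D(z,r)$ implies $|f''(z)/f'(z)|\le4/r$.

\section{Geometric constructions and dynamics}\label{sec3}

\begin{sa}
In this section $f$ satisfies the hypotheses of Theorem \ref{main}(b), and a repelling cycle of $f$ is given.
\end{sa}

Let $L$ be the branch of $f^{-1}$ near the cycle that preserves it. Choose a union $\Delta$ of small disjoint Jordan domains, one around each point of the cycle, such that $L(\overline\Delta)\subset\Delta$ and $L^m(\overline\Delta)$ shrinks to the cycle.

\subsection{Legs}
Some point of $\Delta$ is mapped by an iterate of $f$ into the invariant ray tail of Proposition \ref{rrrs}(c). As no singular value escapes, we can lift the rest of that tail to a ray tail $\ell_0$ with $\ell_0(0)\in\Delta$. For $n\ge0$, let $\ell_{n+1}$ be the lift of $\ell_n$ that starts at $L(\ell_n(0))$, and put $\ell_{-n}=f^n\circ\ell_0$. We call these curves \emph{legs}. They are ray tails, and $f\circ\ell_{n+1}=\ell_n$ for all $n\in\Z$.

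For a large number $\rho$, define
\[ N=\lceil\log\rho\rceil,\qquad d=N^3,\qquad t_n=\max\bigl(\{0\}\cup\{t:|\ell_n(t)|\le\rho^2\}\bigr). \]
Thus $|\ell_n|\ge\rho^2$ on $[t_n,\infty)$. The main result of this section bounds the number of steps that a leg needs to get from radius $\rho^2$ into $\Delta$.

\begin{Theorem}\label{depth}
There are arbitrarily large $\rho$ such that $(t_n)$ is nondecreasing and, for all $n\ge0$,
\[ \ell_n([0,t_{n-d}])\subset\Delta,\qquad |\ell_n|<\rho\ \text{ on }[0,t_{n-1}],\qquad |\ell_n|\le\rho^{2K}\ \text{ on }[0,t_n]. \]
\end{Theorem}

If there is no wild singular value, any sufficiently large $\rho$ will do. If $v$ is wild, we choose a large $\rho$ for which there is an index $k_v$ with
\begin{equation}\label{scale}
|f^{k_v}(v)|=\rho\qquad\text{and}\qquad|f^j(v)|\le\rho\ \text{ for all }j\le k_v+1.
\end{equation}
To find one, start at a time when $|f^j(v)|$ reaches a new large maximum, and follow the orbit for as long as its modulus increases. This cannot go on forever, because the orbit is unbounded and does not escape.

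For the rest of the section, constants are independent of $\rho$ and of all indices.

\begin{Lemma}\label{negative}
For large $\rho$ we have $t_n=0$ whenever $n\le-N$. If $n\le0$ and $t_{n-1}>0$, then $|\ell_n|\le N^C$ on $[0,t_{n-1}]$.
\end{Lemma}

\begin{proof}
Apart from finitely many, the legs with $n\le0$ lie in the invariant tail. Integrating \eqref{el} and using Proposition \ref{rrrs}(b), we find that $|z|\le(\log|f(z)|)^C$ for all large $z$ on these legs. This gives the first claim. It also gives $|\ell_n(t_{n-1})|\le N^C$, and the second claim follows from Proposition \ref{rrrs}(b).
\end{proof}

\subsection{Blocks and cells}
Suppose that $t_{i+1}>0$ and that $t_j\le t_{j+1}$ for all $j\le i$. Put $J_i=[t_i,t_{i+1}]$. The curve $\ell_{i+1}([t_i,\infty))$ lies in $J_R$, so
\begin{equation}\label{upper}
|\ell_{i+1}|\le|\ell_{i+1}(t_{i+1})|^K=\rho^{2K}\quad\text{on }J_i.
\end{equation}
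Since $f$ has finite order, $2\log\rho\le\log|\ell_i|\le\rho^C$ on $J_i$.

Cut $J_i$ at the last times at which $\log|\ell_i|=2^j\log\rho$, for $j\ge1$. This gives at most $CN$ intervals, which we call \emph{blocks}. By Proposition \ref{rrrs}(b), the image of a block under $\log\ell_i$ has hyperbolic diameter at most a constant $r_0$ in the half-plane $\{\re\zeta>\log\rho\}$. So if $I\subset J_i$ is a block and $T$ is the component of $\{|f|>\rho\}$ containing $\ell_{i+1}(I)$, then $\diam_T\ell_{i+1}(I)\le r_0$.

For $s\in S_u(f)$, let $k(s)$ be the first $k$ with $|f^k(s)|>\rho$, and put
\[ X=\{f^{k(s)-1}(s),\,f^{k(s)}(s):\ s\in S_u(f)\}. \]
Given a block $I\subset J_i$, fix a point $z_I\in\ell_{i+1}(I)$. Choose $r\in[r_0,r_0+4\#S_u(f)]$ such that no point of $X\cap T$ has hyperbolic distance from $z_I$ in $(r,r+2]$. We use the following hyperbolic disks in $T$, all centred at $z_I$. The closed disk of radius $r$ is denoted by $D_*$. For $1\le m\le d+2$, the open disk of radius $r+2-m/(d+2)$ is denoted by $D_m$. Then
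\begin{equation}\label{disks}
X\cap D_1\subset D_*,\qquad\diam_{D_m}D_*\le C,\qquad\diam_{D_m}D_{m+1}\le C\log d.
\end{equation}

For $1\le m\le d+1$, let $V_m$ and $V_m'$ be the components of $f^{-(m-1)}(D_m)$ and $f^{-(m-1)}(D_{m+1})$ that contain $\ell_{i+m}(I)$. We call $V_m'\subset V_m$ the \emph{cell of depth $m$} of the block $I$. Note that $V_{m+1}$ is a component of $f^{-1}(V_m')$, that $f(V_{m+1}')\subset V_m'$, and that $|f^m|>\rho$ on $V_m$.

\subsection{Proof of Theorem \ref{depth}}
Put $p=p_0^{2\#S_u(f)}$. We prove the following statements by induction on $n$.
\begin{itemize}
\item[(A)] For $2\le m\le d+1$ and each block of $J_{n-m}$, the domain $V_m$ is simply connected. The map $f^{m-1}:V_m\to D_m$ is proper, has degree at most $p$, and has all its critical values in $D_*$.
\item[(B)] If $t_{n-1}>0$, then $|\ell_n|\le N^C$ on $[0,t_{n-1}]$. The cells $V_m'$ of the blocks in (A) lie in $\{|z|<\rho\}$.
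\item[(C)] If $n\ge0$, then $\ell_n([0,t_{n-d}])\subset\Delta$.
\end{itemize}
Statement (B) implies $t_n\ge t_{n-1}$, so the blocks are defined when they are needed. Together with \eqref{upper}, the three statements prove the theorem. They are vacuous for $n\le-N$. We assume that they hold for all indices less than $n$.

\medskip
\noindent\emph{Proof of} (A). Write $m=l+1$, and suppose that the cell $V_l'$ of our block contains a singular value $s$. Then $|f^l(s)|>\rho$, so $s\in S_u(f)$. By (B) for earlier indices,
\begin{equation}\label{inside}
|f^j(s)|<\rho\quad\text{for }j\le l-2,
\end{equation}
because $f^j(s)\in V'_{l-j}$. Hence $l\in\{k(s),k(s)+1\}$. It follows that $f^{l-1}(s)\in X$, and so $f^{l-1}(s)\in D_*$.

The value $s$ is not wild. Otherwise \eqref{scale} gives $l\ge k(s)\ge k_v+2$, and then \eqref{inside} contradicts $|f^{k_v}(v)|=\rho$.

Next, $s$ is the only singular value in $V_l'$. Indeed, we have just seen that they all lie in $E=V_l\cap f^{-(l-1)}(D_*)$. This set is connected, because $D_*$ contains all critical values of $f^{l-1}:V_l\to D_l$. By Lemma \ref{degree}(a) and \eqref{disks}, $\diam_{V_l}E\le C$. Also $E$ contains an arc of a leg, so it meets $\J(f)$. Since $|f^l|>\rho$ on $V_l$, and $l\ge k(s)$ is large when $\rho$ is large, Lemma \ref{shrink} shows that $E$ is too small to contain two points of the finite set $S_u(f)$.

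Therefore $V_{l+1}$ is simply connected and $f:V_{l+1}\to V_l'$ is proper. Its degree is $1$ if $V_l'$ contains no singular value, and at most $p_0$ otherwise. For a given block the second case occurs for at most $2\#S_u(f)$ values of $l$, and each new critical value $f^{l-1}(s)$ lies in $D_*$. This proves (A).

By Lemma \ref{degree}(a) and \eqref{disks}, every block $I$ in (A) satisfies
\begin{equation}\label{diam}
\diam_{V_m}\ell_n(I)\le\diam_{V_m'}\ell_n(I)\le C,\qquad\diam_{V_m}V_m'\le C\log d.
\end{equation}

\medskip
\noindent\emph{Proof of} (B). For $n\le0$, the bound on $\ell_n$ is Lemma \ref{negative}. Let $n\ge1$. By (C) for $n-1$, the curve $\ell_n([0,t_{n-1-d}])$ lies in $L(\Delta)$. The interval $[t_{n-1-d},t_{n-1}]$ consists of at most $CdN$ blocks, each of which is covered by (A). By Lemma \ref{thin} and \eqref{diam}, the function $(1+|\ell_n|)^\kappa$ varies by at most $C$ on each block. So $(1+|\ell_n|)^\kappa\le CN^4$ on $[0,t_{n-1}]$.

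In both cases, Lemma \ref{thin} and the last inequality in \eqref{diam} now show that the cells lie within a radius $N^C$. This is less than $\rho$ when $\rho$ is large.

\medskip
\noindent\emph{Proof of} (C). For $j\ge0$, let $e_j$ be the least $e\ge0$ such that $\ell_j([0,t_{j-e}])\subset\Delta$. Then $e_0\le N$ and $e_{j+1}\le e_j+1$. If (C) fails, then $e_n=d+1$.

For $N<m\le d$, let $j\le n$ be the first index with $e_j=m$. Then $e_{j-1}=m-1$. So $\ell_j([0,t_{j-m}])$ lies in $L(\Delta)$, while $\ell_j([0,t_{j-m+1}])$ does not lie in $\Delta$. Thus $\ell_j(J_{j-m})$ joins $L(\Delta)$ to $\partial\Delta$. As $J_{j-m}$ has at most $CN$ blocks, there is a block $I$ for which $\ell_j(I)$ meets $\overline\Delta$ and has diameter at least $c/N$. By \eqref{diam}, its cell of depth $m$ contains a disk $B_m$ of radius $c/N$ centred in $\overline\Delta$.

If $m'\ge m+2$, then $B_m$ and $B_{m'}$ are disjoint. Indeed, $|f^m|>\rho$ on $B_m$. On the other hand, $f^m$ maps $B_{m'}$ into a cell of depth $m'-m\ge2$, which lies in $\{|z|<\rho\}$ by (B). Comparing areas gives
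\[ \frac{d-N}{2}\cdot\frac{c}{N^2}\le C. \]
Since $d=N^3$, this is false for large $\rho$. The induction is complete. \qed

\section{Proof of the main theorem}

\subsection{Repelling points}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\rho$ be given by Theorem \ref{depth}, and let $n\ge0$. For $t\ge t_n$, the increment of $\log\ell_n$ over $[t_{n-1},t]$ has modulus at least $\log\rho\ge1$. By \eqref{double} and Proposition \ref{rrrs}(b),
\begin{equation}\label{escape}
\log|f^j(\ell_n(t))|\ge2^j/(2K)\qquad(t\ge t_n,\ j\ge0).
\end{equation}
Pulling back the first assertion of Theorem \ref{depth}, we also have
\begin{equation}\label{near}
\ell_n([0,t_{n-d-m}])\subset L^m(\Delta)\qquad(n\ge m\ge0).
\end{equation}

Let $\underline s^n$ be the address of $\ell_n([t_n,\infty))$. Then $\sigma\underline s^{n+1}=\underline s^n$. Since $|\ell_n(t_n)|=\rho^2$, these addresses use only finitely many symbols. Their set $\mathcal A$ of limit points as $n\to\infty$ is thus nonempty and compact, and $\sigma(\mathcal A)=\mathcal A$.

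Let $\underline s\in\mathcal A$. Choose $n_k\to\infty$ such that $\underline s^{n_k}\to\underline s$ and $\ell_{n_k}(0)$ converges to a point of the cycle. We may assume that, for each $m$, the continua $\ell_{n_k}([t_{n_k-m},\infty))\cup\{\infty\}$ converge to a continuum $\Lambda_m\cup\{\infty\}$, where $\Lambda_m\subset\C$. All components of $\Lambda_m$ are unbounded, and $\Lambda_m\subset I(f)$ by \eqref{escape}.

The set $\Lambda_0$ lies in $J_R$ and has address $\underline s$, so it is a tail of $\gamma_{\underline s}$. The set $\Lambda_m$ agrees with $\Lambda_0$ outside the radius $\rho^{2K}$, and $f^m(\Lambda_m)$ is a tail of $\gamma_{\sigma^m\underline s}$. Since no singular value escapes, $\Lambda_m$ lies on the lift of that tail which continues $\Lambda_0$. In particular, $\Lambda_m$ is an arc. By \eqref{near}, $\Gamma_{\underline s}=\bigcup_m\Lambda_m$ is an injective curve in $I(f)$ that joins a point of the cycle to $\infty$.

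This curve depends only on $\underline s$. Indeed, for two choices of the subsequence the arcs $\Lambda_m$ are nested, so one curve contains the other. Both consist of escaping points and land at nonescaping points, so they coincide. Replacing $n_k$ by $n_k-1$, we see that $f$ maps $\Gamma_{\underline s}$ homeomorphically onto $\Gamma_{\sigma\underline s}$.

If $\underline s,\underline s'\in\mathcal A$ and $\sigma\underline s=\sigma\underline s'$, then $\Gamma_{\underline s}$ and $\Gamma_{\underline s'}$ are lifts of the same curve, and they land at the same point of the cycle. As $f$ is injective near that point, $\underline s=\underline s'$. By compactness, there is $k$ such that each entry of an address in $\mathcal A$ is determined by the next $k$ entries. So $\mathcal A$ is finite and consists of periodic addresses. The curves $\Gamma_{\underline s}$ are therefore periodic rays, and they land at all points of the cycle.
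\end{proof}

\subsection{Landing of periodic rays}

\begin{proof}[Proof of Theorem \ref{land}]
Passing to an iterate, we may assume that $f(\gamma(t))=\gamma(t+1)$. The ray avoids $S(f)$ and $P_b$. Write $\gamma_a=\gamma([a,\infty))$, and let $\phi_n$ be the germ of $f^{-n}$ along $\gamma$ with $\phi_n(\gamma(t))=\gamma(t-n)$.

Each $\gamma(t)$ has arbitrarily small Jordan neighbourhoods $V$ that meet $\gamma_{t-3}$ in a single crosscut. This crosscut divides $V$ into an upper half $V^+$ and a lower half $V^-$. The labels are determined by the orientation of $\gamma$, and $f$ respects them.

\medskip
\noindent\emph{Claim. For every $t$, there is such a neighbourhood $V$ for which all $\phi_n$ extend to $V^+$.}

\medskip
Suppose that this fails for some $t$. Choose $V$ so small that it is disjoint from $S(f)\cup P_b$ and from $f(V)$. Let $k\ge1$ be maximal such that $\phi_k$ extends to $V^+$. The domain $\phi_k(V^+)$ avoids $P_b$, so it contains only finitely many singular values. Join them to the image of the crosscut by disjoint arcs in this domain. If $\phi_1$ could be continued along all these arcs, endpoints included, then $\phi_{k+1}$ would extend to $V^+$. So there is an arc $\alpha$, from some $\gamma(a)$ to a singular value, whose lift from $\gamma(a-1)$ ends at a critical point or tends to $\infty$.

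The map $f^k$ is injective on $\alpha$ and sends $\alpha\setminus\{\gamma(a)\}$ into $V^+$. Hence
\begin{equation}\label{alpha}
\alpha\cap\gamma_{a-2}=\{\gamma(a)\},\qquad f(\alpha)\cap\alpha=\emptyset,\qquad f(\alpha)\cap\gamma_a=\{\gamma(a+1)\}.
\end{equation}

Let $\Sigma$ be the arc $\alpha\cup\gamma_a$. By the open mapping theorem, $f^{-1}(\Sigma)$ contains no Jordan curve. We define an arc $\beta_1\subset f^{-1}(\Sigma)$ from $\gamma(a-1)$ to $\infty$ as follows. It begins with the lift of $\alpha$. If that lift ends at a critical point, it continues along a different maximal lift of $\Sigma$ starting there.

By \eqref{alpha}, $\beta_1$ can meet $\gamma_{a-3}$ only in $\gamma_{a-1}$. As there are no Jordan curves in $f^{-1}(\Sigma)$, it does so only at $\gamma(a-1)$. If $z\in\beta_1\cap\alpha$, then $f(z)\in\Sigma\cap f(\alpha)$, which forces $z=\gamma(a)$. This point is not on $\beta_1$, so $\beta_1\cap\Sigma=\emptyset$.

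Inductively, let $\beta_{j+1}$ be a maximal lift of $\beta_j$ starting at $\gamma(a-j-1)$. Applying iterates of $f$, we obtain
\[ \beta_j\cap\gamma_{a-j-2}=\{\gamma(a-j)\},\qquad\beta_j\cap\beta_{j+1}=\emptyset. \]
Each $\beta_j$ leaves $\gamma$ on the upper side. The curve $\gamma_{a-j}\cup\beta_j$ divides the plane into two domains. Let $H_j$ be the one adjacent to the lower side of $\gamma_{a-j}$. It contains the arc $\gamma([a-j-1,a-j))\cup\beta_{j+1}$, and therefore $H_{j+1}\subset H_j$.

Put $G_j=H_j\setminus\overline{H_{j+2}}$. This domain is bounded by $\beta_j$, $\gamma([a-j-2,a-j])$ and $\beta_{j+2}$, and it is adjacent to the upper side of the middle arc. Also $f(\partial G_{j+1})\subset\partial G_j$. A point lies in at most two of the $G_j$, so $G_j\cap S_u(f)=\emptyset$ for all $j\ge j_0$.

Choose $n$ and $j\ge j_0$ with $t-n\in(a-j-2,a-j)$. Shrink $V$ so that $\phi_n$ is defined on $V$ and $\phi_n(V^+)\subset G_j$. Then $\phi_n(V^+)$ contains no singular value, so $\phi_{n+1}$ extends to $V^+$. Its image meets $G_{j+1}$ but not $\partial G_{j+1}$, and hence lies in $G_{j+1}$. By induction all $\phi_n$ extend to $V^+$. This contradiction proves the claim.

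\medskip
The same argument applies to the lower side. So each point of $\gamma$ has a neighbourhood on which all $\phi_n$ are defined. By Lemma \ref{shrink}, the spherical diameter of $\gamma([-n-1,-n])$ tends to zero. The set of accumulation points of $\gamma(t)$ as $t\to-\infty$ is thus connected, and its finite points are fixed. So it is a single point.

This point is not $\infty$. Otherwise, by \eqref{double}, the increments of $\log\gamma$ over $[-n-1,-n]$ would decay geometrically, and $\gamma(-n)$ would be bounded. By the Snail Lemma \cite[Lemma 16.2]{milnor}, the landing point is repelling or parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
All periodic rays land, by Theorem \ref{land}. Benini and Fagella proved that if $f\in\B$ has finite order and all its periodic rays land, then a periodic ray lands at every parabolic periodic point \cite[Theorem C and Corollary D]{bf15}.
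\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
These functions have finite order, finitely many singular values, bounded local degrees and at most one finite asymptotic value. They have thin sheets by Section \ref{ess}.
\end{proof}

\section{A counterexample with two asymptotic values}

\subsection{The family and its rays}
Fix a large number $A$. For $\lambda=(a,b)$ with $|a-A|<2$ and $|b+A|<2$, let $f=f_\lambda$ be the function in Theorem \ref{counter}. Since $f'(z)=-i(a-b)e^{z^2}/\sqrt\pi$, it has thin sheets and no critical points. Its inverse has exactly two singularities over finite values, both logarithmic. One lies over $a$ and is reached along $+i\infty$; the other lies over $b$ and is reached along $-i\infty$. By the usual asymptotics of the error function,
\begin{equation}\label{asym}
f(z)-v=\frac{f'(z)}{2z}\bigl(1+O(z^{-2})\bigr)
\end{equation}
for $v=a$ and $|\arg z-\pi/2|\le5\pi/8$, and for $v=b$ and $|\arg z+\pi/2|\le5\pi/8$.

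By Rouch\'e's theorem, $f$ has a unique fixed point $z_0$ in $\{|z|<1/2\}$. It is repelling. Continue the branch of $f^{-1}$ that fixes $z_0$ to $0$, and then along the imaginary axis. This gives branches $g_\pm$ on the sectors
\[ \Sigma_\pm=\{w:\ |w|>e^{A^2/4},\ |\arg w\mp\pi/2|<3\pi/4\}. \]
The function $\erf(-iz)$ maps the negative real axis onto the positive imaginary axis. So \eqref{asym} gives, uniformly in $A$ and $\lambda$,
\begin{equation}\label{branches}
g_\pm(w)=\mp\sqrt{\log|w|}+O\Bigl(\frac{\log\log|w|}{\sqrt{\log|w|}}\Bigr),\qquad g_\pm'(w)=\frac{1+O(1/\log|w|)}{2w\,g_\pm(w)}.
\end{equation}

Fix an irrational $\vt\in(0,1/2)$. A \emph{marking} is a pair $(x_a,x_b)$ in $\R/\Z$ such that $x_a$, $x_a+\vt$, $x_b$, $x_b+\vt$ are distinct and in this cyclic order. Put $\eps(x)=+$ for $x\in(x_a,x_b]$, and $\eps(x)=-$ otherwise. The \emph{sign sequence} of $x$ is $\eps_n=\eps(x-n\vt)$, $n\ge1$. Since the rotation is minimal, no sign sequence is eventually periodic, and those of distinct points differ infinitely often.

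For $t\ge A$, put $r_0=t$ and $r_{n+1}=e^{r_n^2}$. By \eqref{branches}, $g_\pm$ maps the unit disks around $r_{n+1}$ and $-r_{n+1}$ into $D(\mp r_n,1/2)$, with a very small derivative. So the limit
\[ u_x(t)=u_x(t,\lambda)=\lim_{n\to\infty}g_{\eps_1}\circ\dots\circ g_{\eps_n}(-\eps_{n+1}r_n) \]
exists. It is holomorphic in $\lambda$, and it depends continuously on the sign sequence, uniformly in $t$ and $\lambda$. Moreover,
\[ |u_x(t)+\eps_1t|<1,\qquad u_{x+\vt}(t)=g_{\eps(x)}\bigl(u_x(e^{t^2})\bigr). \]
Since $r_{n+1}'=2r_nr_{n+1}r_n'$, the second formula in \eqref{branches} shows that the approximants have $t$-derivative $-\eps_1\prod_j(1+O(1/r_j))$. Hence
\begin{equation}\label{lip}
|u_x(t')-u_x(t)+\eps_1(t'-t)|\le|t'-t|/100.
\end{equation}

Thus $G_x=u_x([A,\infty))$ is a Lipschitz graph close to the real axis, and $f(G_x)\subset G_{x-\vt}$. We say that a set has \emph{type $x$} if some $f^n$ maps it into $G_{x-n\vt}$. The signs of the real parts along an orbit determine the type, so sets of different types are disjoint.

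\begin{Lemma}\label{order}
The counterclockwise order of the curves $G_x$ at $\infty$ is the cyclic order of the points $x$.
\end{Lemma}

\begin{proof}
The curve $G_x$ goes to the left if $x\in I_-=(x_a+\vt,x_b+\vt]$, and to the right if $x$ is in the complementary arc $I_+$. It suffices to compare points $x<x'$ in the same arc. We use induction on the first $n$ for which $x-n\vt$ and $x'-n\vt$ lie in different arcs.

Suppose that $x,x'\in I_-$. Then $x-\vt<x'-\vt$ lie in $(x_a,x_b]$, which consists of a piece of $I_+$ followed by a piece of $I_-$. So $G_{x-\vt}$ precedes $G_{x'-\vt}$ in the sector $\Sigma_+$, either directly or by the induction hypothesis. The conformal map $g_+$ preserves this order. The case of $I_+$ is the same, using $g_-$.
\end{proof}

\subsection{Rotating parameters}

\begin{Definition}
A parameter $\lambda$ is \emph{rotating} for the marking $(x_a,x_b)$ if there are $M\ge0$, numbers $t_a,t_b\ge A$, and arcs $\eta_a,\eta_b$ from $a,b$ to $\infty$ with the following properties.
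\begin{itemize}
\item[(R1)] For $v=a,b$, the arc $\eta_v$ coincides with $G_{x_v}$ near $\infty$, and $f^M$ maps it homeomorphically onto $u_{x_v-M\vt}([t_v,\infty))$.
\item[(R2)] The branch $g$ of $f^{-1}$ on $\Omega=\C\setminus(\eta_a\cup\eta_b)$ that fixes $z_0$ agrees with $g_\pm$ near $\pm i\infty$.
\item[(R3)] $\lambda$ is an isolated solution of the two equations $f_\lambda^M(v)=u_{x_v-M\vt}(t_v,\lambda)$, $v=a,b$.
\end{itemize}
\end{Definition}

Outside a large disk, $\Omega$ consists of two sectors, on which $g=g_+$ and $g=g_-$ respectively. By Lemma \ref{order}, $g$ maps the far part of $G_x$ into $G_{x+\vt}$ whenever $x\ne x_a,x_b$.

There is a rotating parameter for the marking $(0,1/2)$, with $M=0$. Indeed, by Rouch\'e's theorem in two variables, the equations $a=u_0(A,\lambda)$ and $b=u_{1/2}(A,\lambda)$ have a solution. The solutions form a compact analytic set, so they are isolated. We take $\eta_a=G_0$ and $\eta_b=G_{1/2}$.

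\begin{Lemma}\label{invisible}
If $\lambda$ is rotating, there is no curve $\gamma:\R\to\C$ from $z_0$ to $\infty$ with $f^q(\gamma(t))=\gamma(t+1)$ for some $q\ge1$ and all $t$.
\end{Lemma}

\begin{proof}
Each curve $f^j(\gamma)$ tends to $\infty$ within one of the two tracts, which lie around the two real half-axes. So along the orbit of any of its points, the sign of the real part is eventually periodic. Thus $f^j(\gamma)$ avoids $\eta_a$, $\eta_b$ and all $G_x$. As these curves land at $z_0$, we have $g(f^{j+1}(\gamma))=f^j(\gamma)$.

By Lemma \ref{order}, the place of $f^j(\gamma)$ among the curves $G_x$ at $\infty$ determines a point $\pos_j\in\R/\Z$. Since $g$ preserves cyclic order, $\pos_j=\pos_{j+1}+\vt$. But $\pos_q=\pos_0$, which is impossible for irrational $\vt$.
\end{proof}

\subsection{Making a singular value return}

\begin{Proposition}\label{return}
Let $\lambda$ be rotating for $(x_a,x_b)$, and suppose that $x_a-x_b\ne n\vt$ for all $n\ge1$. Then, along a sequence $k\to\infty$, there are parameters $\lambda_k\to\lambda$ that are rotating for the markings $(x_b+k\vt,x_b)$ and for which $|f^k(a)-b|<1$.

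The same holds with the roles of $a$ and $b$ exchanged.
\end{Proposition}

\begin{proof}
The second statement follows from the first on conjugating by $z\mapsto-z$.

Choose $k\to\infty$ such that $x_a'=x_b+k\vt$ decreases to $x_a$. By our hypothesis and the convention for $\eps$ at the endpoints, the sign sequences of $x_a'$ and $x_b$ for the new marking converge to those of $x_a$ and $x_b$ for the old one. From now on $\eps$, $u$ and $G$ refer to the new marking, and $k$ is large. ``Fixed'' means independent of $k$.

\medskip
\noindent\emph{Step 1: choice of the parameter.}
For $\mu$ in a small fixed closed ball $\mathcal U$ around $\lambda$, let $\Theta_v$ be the branch of $f_\mu^{-M}$ that maps a small fixed disk around $f_\lambda^M(v)$ to a neighbourhood of $v$. For $t$ in a short fixed interval $[t_b,t_1]$, put
\[ y(t,\mu)=\Theta_b(u_{x_b-M\vt}(t,\mu)),\qquad h_b(\mu)=y(t_b,\mu),\qquad h_a(\mu)=\Theta_a(u_{x_a'-M\vt}(t_a,\mu)). \]
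As $k\to\infty$, the map $(h_a,h_b)$ converges uniformly on $\mathcal U$. By (R3), we may assume that $\lambda$ is the only fixed point of the limit map. By \eqref{lip}, $|y(t,\mu)-h_b(\mu)|$ is increasing in $t$ and comparable to $t-t_b$, and the argument of $y(t,\mu)-h_b(\mu)$ stays in a small fixed interval.

Let $V$ be the part of the sector $7\pi/8<\arg z<13\pi/8$ outside a large fixed disk. By \eqref{asym}, a branch $\psi_\mu$ of $\log(f_\mu-b)$ on $V$ has the form $z^2+O(\log|z|)$ and is univalent. Its image contains all large $\zeta$ with $\im\zeta>-|\re\zeta|/2$.

For the parameter $\lambda$, let $\xi$ be the lift of $\eta_b\setminus\{b\}$ that is given by $g_+$ near $\infty$. We parametrize $\eta_b$ and $\xi$ by $t$, using (R1). By (R2), $g$ does not extend across $\eta_b$. So the component of $f^{-1}(\C\setminus\eta_a)$ containing $\xi$ is a universal cover of $\C\setminus(\eta_a\cup\{b\})$. It follows that $\xi(t)\to\infty$ in the direction $-i$ as $t\to t_b$. After decreasing $t_1$, we have $\xi(t)\in V$ for $t\le t_1$, and $\psi_\lambda(\xi(t))$ is a branch of $\log(\eta_b(t)-b)$. This determines a branch of $\log(y(t,\mu)-h_b(\mu))$ by continuity.

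Let $r=r_{k-1-M}$, where $r_0=t_a$. Put $\delta=e^{-r^2}$ and
\[ p(\mu)=\psi_\mu^{-1}\bigl(\log(y(t_b+\delta,\mu)-h_b(\mu))\bigr). \]
The logarithm equals $-r^2+O(1)$, so $p(\mu)=-ir(1+o(1))$.

Let $\eps_j=\eps(x_a'-j\vt)$, and note that $\eps_{k-1}=\eps(x_b+\vt)=-$. By \eqref{branches}, the branch
\[ \Psi_\mu=\Theta_a\circ g_{\eps_{M+1}}\circ\dots\circ g_{\eps_{k-1}} \]
of $f_\mu^{-(k-1)}$ is defined on $W=\{z\in V:r/2<|z|<2r\}$. It maps $u_{x_b+\vt}(r,\mu)\in W$ to $h_a(\mu)$, and $\diam\Psi_\mu(W)\to0$ uniformly. By Rouch\'e's theorem, the holomorphic map
\begin{equation}\label{fix}
\mu\mapsto\bigl(\Psi_\mu(p(\mu)),\,h_b(\mu)\bigr)
\end{equation}
has a fixed point $\lambda_k\to\lambda$. Its fixed points form a compact analytic subset of the interior of $\mathcal U$, so $\lambda_k$ is isolated among them. From now on the parameter is $\lambda_k$. We have $f^{k-1}(a)=p$ and $f^k(a)=y(t_b+\delta)$, which is close to $b$.

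\medskip
\noindent\emph{Step 2: auxiliary slits.}
Let $\eta_b'$ be the lift of $u_{x_b-M\vt}([t_b,\infty))$ under $f^M$ that starts at $b$. Let $\hat\eta$ be the lift of $u_{x_a'-M\vt}([t_a,\infty))$ that starts at $\hat a=h_a(\lambda_k)$. As $k\to\infty$, these arcs converge uniformly on the sphere to $\eta_b$ and $\eta_a$. Outside a fixed disk, they and all their forward images lie on the curves $G_x$ of the corresponding types.

Let $\xi$ now denote the lift of $\eta_b'\setminus\{b\}$ that ends on $G_{x_b+\vt}$. Outside a fixed disk, $\xi$ lies in $V$, and $\psi(\xi)$ consists of two bounded graphs over real half-lines. One contains $\psi(p)$. The other contains $\psi(\hat p)$, where $\hat p=f^{k-1}(\hat a)=u_{x_b+\vt}(r)$.

Let $\tau\subset W$ be the arc from $\hat p$ to $p$ whose image under $\psi$ goes up to height $r^2$, then horizontally, and then down. It meets $\xi$ only at its endpoints. The short arc $\alpha=\Psi(\tau)$ joins $\hat a$ to $a$. It meets $\hat\eta$ only at $\hat a$, because $f^{k-1}(\hat\eta)$ is the part of $\xi$ beyond $\hat p$.

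So $\hat\eta\cup\alpha$ and $\eta_b'$ are disjoint arcs from $a$ and $b$ to $\infty$, close to the old ones. Let $\hat\Omega$ be the complement of their union. Let $g$ be the branch of $f^{-1}$ on $\hat\Omega$ that fixes $z_0$, and put $U=g(\hat\Omega)$. Continuing along fixed paths from $z_0$, we see that $g=g_\pm$ near $\pm i\infty$. Hence, outside a fixed disk, every $G_x$ lies in $\overline U$, and it lies in $U$ unless $x-\vt\in\{x_a',x_b\}$.

The curve $\xi$ is disjoint from $U$, and its ends have the directions $-1$ and $-i$. Let $H$ be the side of $\xi$ that contains the far part of the half-line $\arg z=5\pi/4$. The arc $\tau$ is a crosscut of $H$. The domain $U$ lies on the other side, since it contains curves going to the right.

\medskip
\noindent\emph{Step 3: the forward images of the slits stay in $U$.}
Put $Y_j^a=f^j(\hat\eta\cup\alpha)$ and $Y_j^b=f^j(\eta_b')$. We claim that
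\begin{equation}\label{inU}
Y_j^a\subset U\quad(0\le j\le k-2),\qquad Y_j^b\subset U\quad(j\ge0).
\end{equation}
These sets are connected, and their far ends lie in $U$. So it suffices to show that $Y_j^a$ for $1\le j\le k-1$, and $Y_j^b$ for $j\ge1$, are disjoint from $Y_0^a\cup Y_0^b$.

Let $\mathcal R$ be the union of $\hat\eta$, $\eta_b'$ and all their forward images. Outside a fixed disk, $\mathcal R$ lies in $\overline U$ and close to the real axis. So $\mathcal R\cap\tau=\{\hat p\}$. Since $\mathcal R$ is forward invariant, it follows that $\mathcal R\cap f^j(\alpha)=\{f^j(\hat a)\}$ for $0\le j\le k-1$.

Thus only two kinds of intersection remain. First, $f^j(\hat\eta)$ or $f^j(\eta_b')$ might meet $\hat\eta$ or $\eta_b'$. This is excluded because the types are different. Second, $f^j(\alpha)$ might meet $\alpha$. This is excluded because $f^j(\alpha)$ is far out when $j$ exceeds a fixed bound, and otherwise it is close to the $j$th iterate of the old, escaping, value $a$. This proves \eqref{inU}.

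\medskip
\noindent\emph{Step 4: the new slit.}
Let $\Xi$ be the union of the closed Jordan disk cut off from $\overline H$ by $\tau$ and the part of $\xi$ beyond $\hat p$. Then $\Xi$ contains $Y_{k-1}^a$ and is disjoint from $U$. If $g^j(\Xi)$ met $Y_0^a\cup Y_0^b$ for some $j\le k-2$, then $\Xi$ would meet $Y_j^a\cup Y_j^b$, contrary to \eqref{inU}. So $\Xi_0=g^{k-1}(\Xi)$ is defined.

By \eqref{inU}, $\Xi_0$ contains $\hat\eta\cup\alpha$ and is disjoint from $\eta_b'$. It also omits the fixed point $z_0\in U$. It consists of a closed Jordan disk with the arc $\hat\eta$ attached, so $\C\setminus(\Xi_0\cup\eta_b')$ is connected.

Define $\eta_a'=g^{k-1}(\xi([t_b+\delta,\infty)))\subset\Xi_0$. This arc starts at $a$ and ends on $G_{x_a'}$, and $f^k$ maps it homeomorphically onto $\eta_b'([t_b+\delta,\infty))$. So $\eta_a'$ and $\eta_b'$ satisfy (R1) with $M+k$ in place of $M$. The branch in (R2) agrees with $g$ on $\C\setminus(\Xi_0\cup\eta_b')$, so (R2) holds. Finally, the iterates of $f$ are locally injective, so near $\lambda_k$ the equations in (R3) are equivalent to the fixed point equation for \eqref{fix}. Hence (R3) holds as well.
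\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start with a rotating parameter for the marking $(0,1/2)$, and apply Proposition \ref{return} alternately to $a$ and to $b$. This is possible because $x_a-x_b=k\vt$ after a step for $a$, so that $x_b-x_a$ is not a positive multiple of $\vt$, and vice versa.

Each step produces a new, larger, time at which the relevant singular orbit lies in $\{|z|<2A\}$. This is an open condition on the parameter. If the successive perturbations are small enough, the rotating parameters $\lambda_n$ therefore converge to a parameter $\lambda$ of our family for which neither $a$ nor $b$ escapes.

Suppose that a periodic ray $\gamma$ of $f_\lambda$ lands at $z_0$. We show, by the usual argument (compare \cite{gm,r09}), that it persists for $\mu$ close to $\lambda$. The map $f_\mu$ is obtained from $f_\lambda$ by postcomposing with an affine map close to the identity. So, in the logarithmic coordinate on a right half-plane, the inverse branches of the two maps are uniformly close, and by \eqref{el} they are uniform contractions. Hence the orbit of each point far out on $\gamma$ is shadowed by a unique orbit of $f_\mu$, which depends continuously on the point. This gives a curve $\gamma_\mu$, close to a tail of $\gamma$, with $f_\mu^q(\gamma_\mu(t))=\gamma_\mu(t+1)$.

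Pull $\gamma_\mu$ back finitely many times along $\gamma$, until a fundamental segment lies in a linearizing neighbourhood of the fixed point. Then continue with the local inverse branch. The resulting curve lands at the fixed point $z_0$ of $f_\mu$. For $\mu=\lambda_n$ with $n$ large, this contradicts Lemma \ref{invisible}.
\end{proof}

\begin{Remark}
By Theorem \ref{main}(b), both singular orbits of this example are unbounded. By Theorem \ref{land}, all its periodic rays land. So the two halves of the polynomial landing theorem do not stand or fall together in the transcendental setting.
\end{Remark}

\end{document}
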